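# Healing and non-uniqueness after rupture for the van der Waals thin film equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the thin film equation with van der Waals attraction
$$\partial_th+\nabla\cdot\big(h^m\nabla(\Delta h-h^{-n})\big)=0,\qquad x\in\mathbb T^2,\quad n>0,\quad 0\le m<2n+2,$$
which contains the Williams–Davis model $m=n=3$. We prove that a film can rupture and heal at once, and that the equation does not determine how it heals. For every $N$ there is a smooth positive initial datum with an $N$-parameter family of weak solutions. Each of them is smooth and positive except at one point of space-time, conserves mass, and satisfies the energy identity. The proof adapts the matching argument and the spectral analysis of Collot, Raphaël and Szeftel for the supercritical heat equation. Here they produce unstable expanding profiles, which we attach to any ruptured film with the right local behavior.

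## 1. Introduction

### 1.1. Setting of the problem

We study, on a flat two-dimensional torus,
$$\partial_t h=\nabla\cdot(h^m\nabla p),\qquad p=-\Delta h+a^2h^{-n},\tag{1.1}$$
in the range
$$n>0,\qquad 0\le m<2n+2,\qquad a:=\frac2{n+1},\qquad b:=4-ma>0.\tag{1.2}$$
Here $h$ is the thickness of a viscous film, and $h^{-n}$ models the attraction of the substrate. The case $m=n=3$ is due to Williams and Davis [WD]. Any positive coefficient in front of $h^{-n}$ can be reduced to $a^2$ by rescaling $h$ and $t$.

Positive solutions conserve mass. They also satisfy the energy and entropy laws
$$\frac{d}{dt}\int\Big(\frac{|\nabla h|^2}2+V(h)\Big)=-\int h^m|\nabla p|^2,\qquad \frac d{dt}\int h^s=-s(s-1)\int h^{m+s-2}\nabla h\cdot\nabla p,\tag{1.3}$$
where $V'(h)=a^2h^{-n}$. On $\mathbb R^2$ the equation is invariant under $h\mapsto\ell^{-a}h(\ell x,\ell^bt)$. A structure of size $\ell$ carries an energy of order $\ell^{2a}$, so the problem is energy supercritical. We ask what happens after *rupture*, the first time at which $h$ vanishes.

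### 1.2. Rupture and continuation

*Self-similar solutions.* Let $\lambda(t)=(b|t|)^{1/b}$. The function $h_H=\lambda^aH(x/\lambda)$ solves (1.1) on $\mathbb R^2\times\{\pm t>0\}$ if and only if
$$\nabla\cdot(H^m\nabla P)\pm\Lambda H=0,\qquad P=-\Delta H+a^2H^{-n},\qquad \Lambda=y\cdot\nabla-a.\tag{1.4}$$
A *profile of amplitude* $A>0$ is a smooth positive radial solution such that
$$H(y)=(A+o(1))|y|^a\ \text{ as }|y|\to\infty,\qquad|\nabla^jH|\lesssim\langle y\rangle^{a-j}\quad(j\le4).\tag{1.5}$$
Then $h_H\to A|x|^a$ as $t\to0$. We call $H$ a *healing profile* for the upper sign and a *rupture profile* for the lower sign. For both signs, (1.4) has the singular solution $H_*=|y|^a$.

*Rupture.* Rupture profiles were computed numerically by Zhang–Lister [ZL] and Witelski–Bernoff [WB], and for general $n$ in [DT]; see also the survey [EF]. Chou and Kwong [CK] proved finite time rupture in one dimension. Jiang and Ni [JN] constructed steady states that vanish at a point. For rupture without attraction, see the recent preprint [R].

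*After rupture.* The model is usually regarded as breaking down at this time. Ji and Witelski [JW] write that the solution "cannot be continued past the time of the first rupture". The usual remedy is to add a repulsive force that prevents rupture [BGW]. This leaves two questions about (1.1) itself. Can a solution be continued through a rupture? If so, is the continuation unique? We know of no earlier answer to either.

For the equation without attraction, weak solutions in the sense of Bernis–Friedman [BF] are not unique [BBD]. That example has compactly supported data and relies on the freedom at the edge of the support.

*Second order equations.* Immediate regularization after blow-up is known for supercritical reaction-diffusion equations [LT, GV]. Multiple continuations are known for such equations [FM] and for the Ricci flow [AK].

### 1.3. Statement of the result

We call $\mu>0$ a *growing mode* of a healing profile $H$ if there is a smooth radial $\psi\ne0$ such that
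$$\nabla\cdot\big(H^m\nabla\varpi+mH^{m-1}\psi\nabla P\big)+(\Lambda-\mu)\psi=0,\qquad\varpi=-\Delta\psi-na^2H^{-n-1}\psi,\tag{1.6}$$
$$|\nabla^j\psi|\lesssim\langle y\rangle^{a-2b-j}\qquad(j\le5).\tag{1.7}$$
In that case $\lambda^{a+\mu}\psi(x/\lambda)$ solves the linearization of (1.1) at $h_H$ and vanishes at $t=0$.

**Proposition 1.1** (Profiles and their instability). *Assume (1.2), let $N\ge1$, and set $\kappa_k=e^{-2\pi k/\sqrt n}$. There are $c>0$ and $k_0$ such that the following holds for every integer $k\ge k_0$.*

1. *Rupture: there is a rupture profile whose amplitude satisfies $|A-1|\le\kappa_k/c$.*
2. *Healing: for every $A$ with $|A-1|\le c\kappa_k$ there is a healing profile of amplitude $A$ with $H(0)\simeq\kappa_k$. Different $k$ give different values of $H(0)$.*
3. *Instability: this healing profile has at least $N$ distinct growing modes $\mu\ge1$.*

Our main result answers both questions. We place the rupture at $(x,t)=(0,0)$ and write $\varrho=\max(|x|,\lambda(t))$.

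**Theorem 1.2** (Non-uniqueness from smooth data). *Assume (1.2) and let $N\ge1$. There are $\tau_\pm>0$, a positive $h_{\rm in}\in C^\infty(\mathbb T^2)$, and continuous functions $h_\xi$ on $\mathbb T^2\times[-\tau_-,\tau_+]$, indexed by $\xi$ in a ball of $\mathbb R^N$, such that $h_\xi(\cdot,-\tau_-)=h_{\rm in}$ and the following holds.*

1. *Rupture and healing: $h_\xi$ is smooth and positive except at $(0,0)$, where it vanishes. There are profiles $H_\pm$ and $\beta>a$ such that, near this point,*
$$h_\xi=h_{H_\pm}+O(\varrho^\beta)\qquad\text{for }\pm t>0.$$
2. *Balance laws: the flux $h_\xi^m\nabla p_\xi$ is in $L^2_{t,x}$, and (1.1) holds in the sense of distributions. Mass is conserved. The laws (1.3), for all $s>-(n+1)$, hold with equality after integration between any two times.*
3. *Non-uniqueness: the $h_\xi$ coincide for $t\le0$. If $\xi\ne\xi'$, then $h_\xi(\cdot,t)\ne h_{\xi'}(\cdot,t)$ for every $t\in(0,\tau_+]$.*

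The healing does not depend on the history of the film. A *cusp of amplitude* $A>0$ is a continuous function $h_0$ on $\mathbb T^2$, smooth and positive away from $0$, such that near $0$, for some $\gamma>0$,
$$h_0=A|x|^a+O(|x|^{a+\gamma}),\qquad|\nabla^jh_0|\le C_j|x|^{a-j}\quad\text{for all }j.\tag{1.8}$$

**Theorem 1.3** (Healing of cusps). *Assume (1.2). For every $N$ there is $\epsilon_N>0$ with the following property. Every cusp with $|A-1|\le\epsilon_N$ is the value at $t=0$ of a family $h_\xi$, defined on some interval $[0,\tau_+]$, that satisfies the conclusions of Theorem 1.2 for $t\ge0$.*

*Comments on the results.*

*1. On selection.* For $m=n=3$, the thickness $h_\xi(0,t)$ is comparable to $|t|^{1/5}$ on both sides of the rupture. There is no contact line, and the Bernis–Friedman entropy $\int h^{-1}$ obeys its exact balance law. So uniqueness is not restored by energy or entropy inequalities, nor by positivity at almost every time.

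*2. On the profiles.* The main idea comes from Collot, Raphaël and Szeftel [CRS], who build on [BN, BB]. A regular steady state oscillates around the singular one, and this allows it to be matched to an exterior solution along a geometric sequence of scales. The spectrum is then read off from the phase of a Gamma function.

In [CRS] this gives a spectral gap for a shrinking profile. We use it to prove instability of an expanding one. Our equation is of fourth order and has no Sturm–Liouville theory, so we use Mellin–Barnes integrals and a determinant. Part 1 of Proposition 1.1 serves only to reach an amplitude close to $1$ from smooth data.

*3. On the dynamics.* Deriving non-uniqueness from an unstable expanding profile is the scenario of Jia and Šverák [JS]. It was carried out for the heat equation with singular data in [GH]. Shrinking profiles were localized in [CRS], and by Wheeler [W] for fourth order geometric flows. We treat both time directions together, by a Lyapunov–Perron argument in weighted Hölder spaces.

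*4. Limitations.* The continuation is local in time. We do not claim that the smooth data of Theorem 1.2 are generic, or that the rupture seen in simulations can heal.

**Notations.** Throughout, the upper sign refers to healing and the lower sign to rupture. We set
$$\omega=a\sqrt n,\qquad\theta=\tfrac13\min(b,2),\qquad\langle y\rangle=1+|y|,\qquad D=r\partial_r,\qquad \mathbb N=\{0,1,\dots\}.$$
On a torus, $|x|$ is the distance to $0$. We fix a smooth radial $\chi$ with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$, and we set $\chi_\ell=\chi(\cdot/\ell)$.

**Organization of the paper.** Section 2 constructs the profiles, and Section 3 finds the growing modes. Section 4 passes to the torus and proves the theorems. The appendix contains the parabolic estimates.

## 2. Construction of the profiles

For radial functions, set $F=rH^mP'$. Then (1.4) becomes
$$\Delta H=a^2H^{-n}-P,\qquad P'=\frac F{rH^m},\qquad F'=\mp r\Lambda H.\tag{2.1}$$
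Its Cauchy data are $\mathbf H=(H,H',P,F)$. For $H_*=r^a$ we have $P=F=0$. We linearize at $H_*$ and insert a parameter $\mu$, with $\mu\ge0$ for the upper sign and $\mu=0$ for the lower sign:
$$\Delta\phi+\frac{\omega^2}{r^2}\phi=-\varpi,\qquad\varpi'=\frac f{r^{1+ma}},\qquad f'=\mp r(\Lambda-\mu)\phi.\tag{2.2}$$
We write $\boldsymbol\phi=(\phi,\phi',\varpi,f)$ and call $f(0^+)$ the flux at the origin.

### 2.1. Exterior solutions

**Lemma 2.1** (Explicit solutions). *System (2.2) has two real solutions $\phi_1,\phi_2$, continuous in $\mu$, with the following behavior. All expansions may be differentiated with $D$.*

1. *At the origin: $f_1(0^+)=0$, the limit $f_2(0^+)$ exists and is not zero, and*
$$\phi_1=\operatorname{Re}(C_1r^{i\omega})+O(r^{2\theta}),\qquad r^2\varpi_1=O(r^{2\theta}),\qquad C_1\neq0.$$
*For the upper sign,*
$$C_1(\mu)=\mathrm{const}\big/\Gamma\big(1+\tfrac{a+\mu-i\omega}b\big).\tag{2.3}$$
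2. *At infinity: for the lower sign, $\phi_1=\mathrm{const}\cdot r^a+O(r^{a-b})$. The other three solutions are $O(r^{-K})$ for every $K$.*

*Proof.* **Step 1. Integral representation.** The first two equations of (2.2) give
$$r^2\varpi=-(D^2+\omega^2)\phi,\qquad f=-r^{2-b}(D-2)(D^2+\omega^2)\phi.\tag{2.4}$$
The third then becomes
$$\mathsf p(D)\phi=\pm r^b(D-a-\mu)\phi,\qquad\mathsf p(z)=(z+2-b)(z-2)(z^2+\omega^2).\tag{2.5}$$
Let $G(z)=b^{-3z/b}\,\Gamma(\frac{i\omega-z}b)\,\Gamma(\frac{-i\omega-z}b)\,\Gamma(\frac{2-z}b)$, and define
$$M_1^-=G\,\frac{\Gamma(\frac{z-a}b)}{\Gamma(\frac{z+2}b)},\qquad M_2^-=G\,\frac{\Gamma(\frac{b-2-z}b)}{\Gamma(\frac{a+b-z}b)},$$
$$M_1^+=\frac G{\Gamma(\frac{z+2}b)\,\Gamma(\frac{a+\mu+b-z}b)},\qquad M_2^+=G\,\frac{\Gamma(\frac{b-2-z}b)\cos(\pi\frac{z+2}b)}{\Gamma(\frac{a+\mu+b-z}b)}.$$
Since $\mathsf p(z+b)G(z+b)=-(z+2)G(z)$, each of these functions satisfies
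$$\mathsf p(z+b)M(z+b)=\pm(z-a-\mu)M(z).\tag{2.6}$$
By Stirling's formula, each decays exponentially as $|\operatorname{Im}z|\to\infty$, uniformly in vertical strips.

The poles lie in the *right series* $i\omega+b\mathbb N$, $-i\omega+b\mathbb N$, $2+b\mathbb N$ and, for $M_2^\pm$, also $b-2+b\mathbb N$. Only $M_1^-$ has other poles, namely the *left series* $a-b\mathbb N$. Since $a<2$ and $\omega\ne0$, there is an upward contour $\mathcal C$, vertical near infinity and symmetric under conjugation, that has the right series on its right and the left series, if any, on its left. Set
$$\phi_j(r)=\frac1{2\pi i}\int_{\mathcal C}M_j^\pm(z)r^z\,dz.$$
This function is real. Multiplication by $\mathsf p$ removes the first pole of each right series. Hence the integrals of $\mathsf pMr^z$ over $\mathcal C$ and over $\mathcal C+b$ agree, and (2.6) gives (2.5).

**Step 2. Asymptotics.** Moving the contour to the left gives part 2. For $\phi_1$ at the origin, move it into $\{\operatorname{Re}z\ge2\theta\}$, keeping the left series on its left. Only the simple poles $i\omega$ and $-i\omega$ are crossed. This gives the expansion of $\phi_1$, with $C_1=-2\operatorname{Res}_{i\omega}M_1^\pm$, and the bound on $\varpi_1$. The remaining Gamma functions in this residue have non-real arguments, so $C_1\ne0$. Formula (2.3) can be read off.

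By (2.4), $-r^{b-2}f_j$ is the same integral with $M_j^\pm$ replaced by $(z-2)(z^2+\omega^2)M_j^\pm$. For $j=1$, all right poles of this function have real part at least $b$, so $f_1=O(r)$. For $j=2$, the first pole is at $b-2$ and is simple. Its residue is a nonzero multiple of
$$\Gamma(\tfrac4b)\,\big|\Gamma(\tfrac{2+i\omega}b)\big|^2\big/\Gamma(\tfrac{a+\mu+2}b).$$
Hence $f_2(0^+)\ne0$. ∎

In particular, $\phi_1$ and $\phi_2$ are linearly independent.

**Proposition 2.2** (Exterior solutions). *Fix $r_0>0$ and take $\mu=0$. There is a smooth map $\Theta$ from a neighborhood of $\mathbf H_*(r_0)\in\mathbb R^4$ to $\mathbb R^2$, vanishing at that point, whose differential $\Theta'$ there satisfies*
$$\ker\Theta'=\operatorname{span}\big(\boldsymbol\phi_1(r_0),\boldsymbol\phi_2(r_0)\big).$$
*Let $\mathbf Y$ be close to $\mathbf H_*(r_0)$. Suppose that $\Theta(\mathbf Y)=(A-1,0)$ for the upper sign, or that $\Theta(\mathbf Y)=0$ for the lower sign. Then the solution of (2.1) with data $\mathbf Y$ at $r_0$ is positive on $[r_0,\infty)$ and satisfies (1.5) there. Its amplitude is $A$ for the upper sign, and $1+O(|\mathbf Y-\mathbf H_*(r_0)|)$ for the lower sign.*

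*Proof.* **Step 1. Change of variables.** Write $H=r^au$, $P=r^{a-2}v$, $F=r^{a+2-b}w$. Then (2.1) reads
$$-v=D^2u+2aDu+a^2(u-u^{-n}),\qquad w=u^m\big(Dv+(a-2)v\big),\qquad Dw+(a+2-b)w=\mp r^bDu.$$
Eliminating $v$ and $w$ gives
$$D^4u=\pm r^bu^{-m}Du+g_0(u)+\sum_{j=1}^3g_j(u,Du)D^ju,\tag{2.7}$$
where the $g_j$ are smooth for $u>0$ and $g_0(1)=0$. Let
$$\sigma=\tfrac3br^{b/3},\qquad X=(Du,\ r^{-b/3}D^2u,\ r^{-2b/3}D^3u),\qquad\mathbb AX=(X_2,X_3,\pm X_1).$$
Then $\partial_\sigma u=3X_1/(b\sigma)$, and
$$\partial_\sigma X=\mathbb AX+\mathcal R,\qquad\mathcal R=\pm(u^{-m}-1)X_1e_3+\sigma^{-1}B(u,X_1,\sigma^{-1})X+\sigma^{-3}\tilde g(u)e_3,$$
where $B$ and $\tilde g$ are smooth and $\tilde g(1)=0$.

The eigenvalues of $\mathbb A$ are the cube roots of $\pm1$. Its stable space $\mathbb E$ therefore has dimension $2$ for the upper sign and $1$ for the lower sign. Let $\mathbb P$ be the spectral projection on $\mathbb E$, and set
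$$\mathcal KY(\sigma)=\int_{\sigma_0}^\sigma e^{(\sigma-\sigma')\mathbb A}\mathbb PY\,d\sigma'-\int_\sigma^\infty e^{(\sigma-\sigma')\mathbb A}(1-\mathbb P)Y\,d\sigma'.$$
All eigenvalues have real part of modulus at least $\frac12$. So, if $\sigma_0\ge4K$, the operator $\mathcal K$ is bounded by an absolute constant for the norm
$$\|Y\|_K=\sup_{\sigma\ge\sigma_0}(\sigma/\sigma_0)^K|Y(\sigma)|.$$

**Step 2. Fixed point.** For $(A,\eta)\in\mathbb R\times\mathbb E$ near $(1,0)$, consider
$$X=e^{(\sigma-\sigma_0)\mathbb A}\eta+\mathcal K\mathcal R,\qquad u=A-\frac3b\int_\sigma^\infty X_1\frac{d\sigma'}{\sigma'},\tag{2.8}$$
in the norm $\|\cdot\|_3$. The right side of the first equation is a smooth function of $(A,\eta,X)$. It vanishes at $(1,0,0)$, where its $X$-derivative has norm $O(1/\sigma_0)$. For large $\sigma_0$, the implicit function theorem gives a solution that depends smoothly on $(A,\eta)$. It satisfies $u-A=O(r^{-b})$, and $r^bDu$, $D^2u$, $D^3u$ are bounded. By (2.7), so is $D^4u$. This gives (1.5).

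**Step 3. Tangent space.** For $(A,\eta)$ near $(1,0)$, the solution extends down to $r_0$ and stays close to $H_*$. The derivatives of this family at $(1,0)$ solve (2.2). Conversely, a solution of (2.2) with $X=O(\sigma^{-3})$ solves the linearization of (2.8), and so is one of these derivatives. Thus $(A,\eta)\mapsto\mathbf H(r_0)$ is an immersion, and by Lemma 2.1 its tangent space contains $\boldsymbol\phi_1(r_0)$ and $\boldsymbol\phi_2(r_0)$.

For the lower sign the image is a surface, and we let $\Theta$ be a defining function of it. For the upper sign the image is a hypersurface, and $\boldsymbol\phi_1(r_0),\boldsymbol\phi_2(r_0)$ span the tangent plane of the leaf $A=1$. We complete $(A,\eta)$ to local coordinates $(A,\eta,\varsigma)$ in which the hypersurface is $\{\varsigma=0\}$, and we set $\Theta=(A-1,\varsigma)$. ∎

### 2.2. Interior solutions

Let $Q(R)$ be the radial solution of $\Delta Q=a^2Q^{-n}$ with $Q(0)=1$ and $Q'(0)=0$. Let $\mathcal Sg$ be the radial solution $T$ of $(\Delta+\omega^2Q^{-n-1})T=g$ with $T(0)=T'(0)=0$.

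**Lemma 2.3** (The steady state). *We have $Q\simeq\langle R\rangle^a$. There is a complex $c_Q\ne0$ such that*
$$Q=R^a+\operatorname{Re}(c_QR^{i\omega})+O(R^{-a})\qquad\text{as }R\to\infty,\tag{2.9}$$
*and this expansion may be differentiated once. Both $\Lambda Q$ and $\langle R\rangle(\Lambda Q)'$ are bounded. Moreover, uniformly in $R_1$,*
$$|g|\le\langle R\rangle^{\theta-2}\ \text{ on }[0,R_1]\quad\Longrightarrow\quad|\mathcal Sg|+\langle R\rangle|(\mathcal Sg)'|\lesssim\langle R\rangle^\theta\ \text{ on }[0,R_1].\tag{2.10}$$

*Proof.* The function $Q$ is increasing and global. Hence $RQ'\ge\frac{a^2}2R^2Q^{-n}$, which gives $Q^{n+1}\ge1+\frac a2R^2$. So $q=R^{-a}Q$ is bounded below. As a function of $\log R$, it solves
$$q''+2aq'+a^2(q-q^{-n})=0.$$
This is a damped oscillator whose only equilibrium is $q=1$, so $(q,q')\to(1,0)$.

The eigenvalues at this point are $-a+i\omega$ and its conjugate. In a complex linear coordinate $z$, the equation reads $z'=(-a+i\omega)z+O(|z|^2)$. Since $q\not\equiv1$, $z$ never vanishes. Integrating $(\log z)'=-a+i\omega+O(|z|)$ gives (2.9) with $c_Q\ne0$.

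For large $R$, the homogeneous equation is $(R\partial_R)^2T+(\omega^2+O(R^{-a}))T=0$. Therefore $T$ and $RT'$ are bounded at infinity for every solution, and $\Lambda Q$ is one such solution. A second solution has a logarithmic singularity at $0$, and the Wronskian is a multiple of $1/R$. Variation of constants gives (2.10). ∎

By (2.3) and Stirling's formula, $\arg C_1(\mu)=\frac\omega b\log\mu+O(1)$ as $\mu\to\infty$. Given $N$, we fix $\mu_1>1$ such that a continuous argument satisfies
$$\arg C_1(\mu_1)-\arg C_1(1)\ge(N+2)\pi.\tag{2.11}$$
From now on $0\le\mu\le\mu_1$, and $r_0$ is small depending on $m,n,\mu_1$.

**Lemma 2.4** (Solutions without flux). *For each $(C,\nu)\in\mathbb C\times\mathbb R$, exactly one solution of (2.2) satisfies*
$$f(0^+)=0,\qquad\varpi(r_0)=\nu,\qquad\phi=\operatorname{Re}(Cr^{i\omega})+o(1)\ \text{ and }\ D\phi=O(1)\ \text{ as }r\to0.$$
*Its Cauchy data at $r_0$, denoted by $\boldsymbol\phi[C,\nu]$, are real-linear and injective in $(C,\nu)$, and continuous in $\mu$.*

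*Proof.* The conditions are equivalent to
$$\varpi(r)=\nu\pm\int_r^{r_0}\frac1{r_1^{1+ma}}\int_0^{r_1}(\Lambda-\mu)\phi\,r_2\,dr_2\,dr_1,$$
$$\phi(r)=\operatorname{Re}(Cr^{i\omega})-\frac1\omega\int_0^r\sin\Big(\omega\log\frac r{r_1}\Big)\varpi(r_1)\,r_1\,dr_1.$$
If $|\phi|+|D\phi|\le1$, then $|\varpi'|\lesssim r^{b-3}\le r^{2\theta-3}$, so $r^2|\varpi-\nu|\lesssim r^{2\theta}$. The equations therefore define an affine contraction for the norm $\sup_{(0,r_0]}(|\phi|+|D\phi|)$. Injectivity holds because the solution determines $C$ and $\nu$. ∎

In particular, $\boldsymbol\phi_1(r_0)=\boldsymbol\phi[C_1,\varpi_1(r_0)]$.

**Proposition 2.5** (Interior solutions). *For $0<\delta\le r_0$ and $|\nu|\le r_0^{3\theta/2-2}$, equation (1.4) has a smooth positive radial solution on $\{r\le r_0\}$ with $H(0)=\delta^a$ and $P(r_0)=\delta^a\nu$. Its Cauchy data $\mathbf H_{\delta,\nu}$ at $r_0$ are continuous in $(\delta,\nu)$. As $\delta\to0$, uniformly in $\nu$,*
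$$\mathbf H_{\delta,\nu}=\mathbf H_*(r_0)+\delta^a\big(\boldsymbol\phi[c_Q\delta^{-i\omega},\nu]+o(1)\big),\tag{2.12}$$
*where $\boldsymbol\phi[\cdot,\cdot]$ is taken with $\mu=0$.*

*Proof.* **Step 1. Fixed point.** Let $R=r/\delta$ and $R_0=r_0/\delta$. Write $H=\delta^a\tilde H(R)$, $P=\delta^{a-2}\tilde P(R)$ and $\tilde H=Q+T$. We solve
$$\tilde P(R)=\delta^2\nu\pm\delta^b\int_R^{R_0}\frac1{R_1\tilde H^m}\int_0^{R_1}\Lambda\tilde H\,R_2\,dR_2\,dR_1,$$
$$T=\mathcal S\Big(-\tilde P+a^2\big(\tilde H^{-n}-Q^{-n}+nQ^{-n-1}T\big)\Big)$$
in the unit ball of the norm
$$\|T\|=\sup_{[0,R_0]}(\delta\langle R\rangle)^{-\theta}\big(|T|+\langle R\rangle|T'|\big).\tag{2.13}$$
Note that $\delta\langle R\rangle\le2r_0$. On this ball, $\tilde H\simeq\langle R\rangle^a$ and $|\Lambda\tilde H|\lesssim1$. Therefore
$$|\tilde P'|\lesssim\delta^b\langle R\rangle^{b-3},\qquad\langle R\rangle^2|\tilde P|\lesssim|\nu|(\delta\langle R\rangle)^2+(\delta\langle R\rangle)^{2\theta}\lesssim r_0^{\theta/2}(\delta\langle R\rangle)^\theta.\tag{2.14}$$
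The quadratic term is $O\big(\langle R\rangle^{-2-a}(\delta\langle R\rangle)^{2\theta}\big)$. By (2.10), the image of the ball has norm $O(r_0^{\theta/2})$. The same bounds, applied to differences, give a Lipschitz constant $O(r_0^\theta)$. So there is a unique fixed point.

The fixed point is continuous in $(\delta,\nu)$, by uniqueness and the Arzelà–Ascoli theorem. The flux $F$ vanishes at $0$, so $(H,P)$ solves (1.4) weakly across the origin. It is smooth by elliptic regularity.

**Step 2. The limit.** Take a sequence $\delta\to0$ along which $\nu$ converges and $c_Q\delta^{-i\omega}\to C$. We have
$$\delta^{-a}(H-r^a)=(Q-R^a)+T,\qquad|\delta^{-a}F|\lesssim r^2.$$
By (2.9) and (2.13), $\delta^{-a}(\mathbf H-\mathbf H_*)$ is bounded at $r_0$. Along a subsequence, it therefore converges locally uniformly on $(0,r_0]$ to a solution of (2.2). The limit satisfies $f=O(r^2)$, $\phi=\operatorname{Re}(Cr^{i\omega})+O(r^\theta)$ and $D\phi=O(1)$, and $\varpi(r_0)$ is the limit of $\nu$. Lemma 2.4 identifies it, and (2.12) follows. ∎

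### 2.3. The matching

*Proof of parts 1 and 2 of Proposition 1.1.* **Step 1. The limiting problem.** The linear map $(C,\nu)\mapsto\Theta'\boldsymbol\phi[C,\nu]$ goes from $\mathbb C\times\mathbb R$ to $\mathbb R^2$. An element of its kernel corresponds to a combination of $\phi_1$ and $\phi_2$ without flux, hence to a multiple of $\phi_1$. So the kernel is the real line through $(C_1,\varpi_1(r_0))$. Consequently
$$\Psi(\vartheta,\nu)=\Theta'\boldsymbol\phi[c_Qe^{i\vartheta},\nu]$$
vanishes at the point $(\vartheta_*,\nu_*)$ given by
$$c_Qe^{i\vartheta_*}=\frac{|c_Q|}{|C_1|}C_1,\qquad\nu_*=\frac{|c_Q|}{|C_1|}\varpi_1(r_0).$$
This zero is nondegenerate, because the plane $i\mathbb RC_1\times\mathbb R$ does not contain the kernel. Also $\nu_*=O(r_0^{2\theta-2})$, so $\nu_*$ is interior to the range allowed in Proposition 2.5.

Choose a small closed disc $\mathcal D$ centered at $(\vartheta_*,\nu_*)$, of radius less than $\pi$, such that $\Psi\ne0$ on $\partial\mathcal D$ and $\Psi$ has nonzero degree on $\mathcal D$.

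**Step 2. The sequence of scales.** For $(\vartheta,\nu)\in\mathcal D$, set $\delta=e^{-(\vartheta+2\pi k)/\omega}$. Then $\delta^{-i\omega}=e^{i\vartheta}$ and $\delta^a\simeq\kappa_k$. By (2.12),
$$\Psi_k(\vartheta,\nu):=\delta^{-a}\Theta(\mathbf H_{\delta,\nu})\longrightarrow\Psi(\vartheta,\nu)\qquad\text{uniformly on }\mathcal D.$$
For the lower sign and large $k$, $\Psi_k$ has nonzero degree and hence a zero in $\mathcal D$. For the upper sign, the same holds for $\Psi_k-\delta^{-a}(A-1,0)$ whenever $|A-1|\le c\kappa_k$ with $c$ small.

In both cases Proposition 2.2 continues the interior solution to a profile with the stated amplitude. Finally $H(0)=\delta^a$, and the ranges of $\delta$ for different $k$ are disjoint. ∎

## 3. Growing modes of the healing profiles

In this section $H$ is one of the healing profiles just constructed, and $\mu\in[1,\mu_1]$. As $k\to\infty$ we have $\delta\to0$, and the exterior parameters $(A,\eta)$ tend to $(1,0)$. Every $o(1)$ below refers to this limit and is uniform in $\mu$ and in the admissible $A$.

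For radial $\psi$, equation (1.6) is a linear first order system for
$$\boldsymbol\psi=(\psi,\psi',\varpi,f),\qquad f=rH^m\varpi'+mrH^{m-1}P'\psi,$$
whose last equation is $f'=-r(\Lambda-\mu)\psi$. For $H=H_*$ it reduces to (2.2).

### 3.1. Linear ODE analysis

**Lemma 3.1** (Decaying solutions). *For $(A,\eta)$ near $(1,0)$ there is an injective linear map $\Xi:\mathbb E\to\mathbb R^4$, continuous in $(\mu,A,\eta)$, whose range consists of data at $r_0$ of solutions of (1.6) that satisfy (1.7) at infinity. For $(A,\eta)=(1,0)$, its range is spanned by $\boldsymbol\phi_1(r_0)$ and $\boldsymbol\phi_2(r_0)$.*

*Proof.* Write $\psi=r^a\dot u$. Linearizing (2.7) and adding the term in $\mu$ gives
$$D^4\dot u=r^bu^{-m}(D\dot u-\mu\dot u)+\sum_{j=0}^3\tilde g_jD^j\dot u.\tag{3.1}$$
Since $r^bDu$, $D^2u$ and $D^3u$ are bounded, the $\tilde g_j$ are bounded. They depend continuously on $(A,\eta)$ in the uniform norm. Define $\dot X$ from $\dot u$ as in Proposition 2.2. Then
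$$\partial_\sigma\dot X=\mathbb A\dot X+\dot{\mathcal R},\qquad\dot{\mathcal R}=(u^{-m}-1)\dot X_1e_3+O(\sigma^{-1})\dot X+O(1+\mu_1)\,\dot u\,e_3.$$
We impose $\dot u=-\frac3b\int_\sigma^\infty\dot X_1\,d\sigma'/\sigma'$, so that $\|\dot u\|_K\le\frac3{bK}\|\dot X\|_K$.

Choose $K\ge10$ large, then a new starting point $\sigma_0$ large, then $(A,\eta)$ close to $(1,0)$. With these choices, for each $\dot\eta\in\mathbb E$, the equation
$$\dot X=e^{(\sigma-\sigma_0)\mathbb A}\dot\eta+\mathcal K\dot{\mathcal R}$$
is an affine contraction for $\|\cdot\|_K$. We let $\Xi\dot\eta$ be the data of its solution at $r_0$.

Using (3.1) and its derivative, we get $D^j\dot u=O(\sigma^{4-K})=O(r^{-2b})$ for $j\le5$, which is (1.7). For $H=H_*$, Lemma 2.1 shows that $\phi_1$ and $\phi_2$ satisfy the same integral equation. They span the range because $\dim\mathbb E=2$. ∎

**Lemma 3.2** (Regular solutions). *For $(\nu_0,\nu_1)\in\mathbb R^2$ there is a smooth radial solution of (1.6) on $\{r\le r_0\}$ with $\psi(0)=-a\nu_0$ and $\varpi(r_0)=\nu_1$. It is linear in $(\nu_0,\nu_1)$ and continuous in $\mu$. For fixed $(\nu_0,\nu_1)$,*
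$$\boldsymbol\psi(r_0)=\boldsymbol\phi[\nu_0C_\delta,\nu_1]+o(1),\qquad C_\delta=(i\omega-a)c_Q\delta^{-i\omega}.$$

*Proof.* Write $\psi=\tilde\psi(R)$, $\varpi=\delta^{-2}\tilde\varpi(R)$ and $\tilde\psi=\nu_0\Lambda Q+T^\sharp$. The problem becomes
$$\tilde\varpi(R)=\delta^2\nu_1+\int_R^{R_0}\Big(\frac{\delta^b}{R_1\tilde H^m}\int_0^{R_1}(\Lambda-\mu)\tilde\psi\,R_2\,dR_2+m\frac{\tilde P'}{\tilde H}\tilde\psi\Big)dR_1,$$
$$T^\sharp=\mathcal S\Big(-\tilde\varpi+\omega^2\big(Q^{-n-1}-\tilde H^{-n-1}\big)\tilde\psi\Big).$$
Suppose that $|\tilde\psi|+\langle R\rangle|\tilde\psi'|\le1$. By (2.14),
$$\langle R\rangle^2|\tilde\varpi-\delta^2\nu_1|\lesssim(\delta\langle R\rangle)^{2\theta}.$$
By (2.13), $|Q^{-n-1}-\tilde H^{-n-1}|\lesssim\langle R\rangle^{-2}(\delta\langle R\rangle)^\theta$. Moreover $|T^\sharp|+\langle R\rangle|(T^\sharp)'|\le(2r_0)^\theta\|T^\sharp\|$.

By (2.10), we thus have an affine contraction for the norm (2.13), and $\|T^\sharp\|\lesssim|\nu_0|+|\nu_1|$. The solution is smooth by elliptic regularity. By (2.9),
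$$\Lambda Q=\operatorname{Re}\big((i\omega-a)c_QR^{i\omega}\big)+O(R^{-a}).$$
Also $f=O(r^2)$ uniformly, and $\mathbf H\to\mathbf H_*$ locally uniformly on $(0,r_0]$. The limit is now identified by Lemma 2.4, as in Step 2 of Proposition 2.5. ∎

### 3.2. Proof of part 3 of Proposition 1.1

Let $\boldsymbol\psi_1,\boldsymbol\psi_2$ be the data at $r_0$ of the regular solutions with $(\nu_0,\nu_1)=(1,0)$ and $(0,1)$. They are independent. Fix a basis $\mathsf e_1,\mathsf e_2$ of $\mathbb E$, and set
$$W(\mu)=\det\big(\boldsymbol\psi_1,\boldsymbol\psi_2,\Xi\mathsf e_1,\Xi\mathsf e_2\big).$$
This function is continuous. At a zero of $W$, a nonzero regular solution decays at infinity, so $\mu$ is a growing mode.

Since $\boldsymbol\phi_1(r_0)=\boldsymbol\phi[C_1,\varpi_1(r_0)]$, we have
$$\det\big(\boldsymbol\phi[C,0],\boldsymbol\phi[0,1],\boldsymbol\phi_1,\boldsymbol\phi_2\big)=\operatorname{Im}(\overline CC_1)\,\det\big(\boldsymbol\phi[1,0],\boldsymbol\phi[0,1],\boldsymbol\phi[i,0],\boldsymbol\phi_2\big).$$
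The last determinant is not zero, because $\phi_2$ carries flux. Lemmas 3.1 and 3.2 now give
$$W(\mu)=W_0(\mu)\operatorname{Im}\big(\overline{C_\delta}\,C_1(\mu)\big)+o(1).$$
Here $W_0$ is continuous, does not vanish on $[1,\mu_1]$, and is independent of $H$. The modulus $|C_\delta|$ is a fixed positive number.

Whatever the phase of $C_\delta$, (2.11) provides $N+1$ increasing values of $\mu$ at which $\overline{C_\delta}C_1(\mu)$ is purely imaginary, with alternating signs. For large $k$, $W$ alternates in sign at these points, and so it has at least $N$ zeros. ∎

## 4. Dynamical control of the flow

We fix a sign, a profile $H$ for that sign, and a cusp $h_0$ with the same amplitude $A$. The time interval is $I_\tau=(0,\tau]$ for the upper sign and $I_\tau=[-\tau,0)$ for the lower sign. Its *initial time* is $0$ or $-\tau$, respectively. Interpolating in (1.8) and decreasing $\gamma$, we may assume that near $0$
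$$|\nabla^j(h_0-A|x|^a)|\le C_j|x|^{a+\gamma-j}\qquad\text{for all }j.\tag{4.1}$$
We denote the right side of (1.1) by $\mathcal E(h)$, and the linearized operator by
$$\mathcal L[h]=\partial_t-\mathcal E'(h)=\partial_t+h^m\Delta^2+\sum_{|j|\le3}c_j\partial^j.$$
We write $\mathcal L_H=\mathcal L[h_H]$.

### 4.1. Weighted spaces

Let $I$ be an interval not containing $0$. For $z=(x,t)$ with $t\in I$, and $\varrho=\varrho(z)$, set
$$f_z(y,s)=f(x+\varrho y,\,t+\varrho^bs),\qquad|y|\le\tfrac14,\quad-\tfrac1{4b}\le s\le0,\quad t+\varrho^bs\in I.$$
Functions on a torus are viewed as periodic. The weight is comparable to $\varrho(z)$ on this cylinder, and also on the cylinder of twice the radius and depth. Define
$$\|f\|_{0,\beta}=\sup_z\varrho^{-\beta}\|f_z\|_{C^{\alpha,\alpha/4}},\qquad\|f\|_{4,\beta}=\sup_z\varrho^{-\beta}\|f_z\|_{C^{4+\alpha,1+\alpha/4}}.$$
Let $|\cdot|_\beta$ be the corresponding $C^{4+\alpha}$ norm of a time slice. We take $\alpha=\frac12$, except that a prime on a norm means $\alpha=\frac14$. Functions with finite norm on $I_\tau$ extend to $t=0$ away from $x=0$.

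Finally, $S^\beta$ is the class of smooth functions with $|\partial_t^i\nabla^jf|\le C_{ij}\varrho^{\beta-j-bi}$ for all $i,j$. The next two lemmas are proved in Appendix A.

**Lemma 4.1** (Higher derivatives). *We have $h_H\in S^a$. If $h$ solves (1.1) on $\mathbb T^2\times[-\tau,0)$ with $h\simeq\varrho^a$ and $\|h\|_{4,a}<\infty$, then $h\in S^a$ on $[-\tau/2,0)$.*

**Lemma 4.2** (The linear Cauchy problem). *Let $I=[t',t'']$ lie on the chosen side of $0$, let $\beta\in\mathbb R$, and let $\alpha\in\{\frac14,\frac12\}$. For data of finite norm, the problem $\mathcal L_H\varepsilon=f$, $\varepsilon(t')=\varphi$ on $\mathbb R^2\times I$ has a unique solution of finite norm. It satisfies*
$$\|\varepsilon\|_{4,\beta}\le C(t''/t')\big(\|f\|_{0,\beta-b}+|\varphi|_\beta\big).\tag{4.2}$$
*Moreover, there are constants $C$ and $L$, independent of $I$, such that*
$$\|\varepsilon\|_{4,\beta}\le C\Big(\|f\|_{0,\beta-b}+|\varphi|_\beta+\sup_{|x|\le L\lambda(t)}\varrho^{-\beta}|\varepsilon|\Big).\tag{4.3}$$

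### 4.2. The linear flow near a self-similar solution

Set $\gamma_1=\min(\gamma,b/18,1)$.

**Proposition 4.3** (Right inverse on the plane). *There is $\beta\in(a,a+\gamma_1)$ such that, on $\mathbb R^2\times I_\tau$, the operator $\mathcal L_H$ has a linear right inverse $\mathcal G_H$ with*
$$\|\mathcal G_Hf\|_{4,\beta}\le C\|f\|_{0,\beta-b}.$$
*At the initial time, $\mathcal G_Hf$ vanishes identically for the upper sign, and is supported in $|x|\le C\lambda(\tau)$ for the lower sign. The constant $C$ does not depend on $\tau$.*

*Proof.* By scaling we may assume $\lambda(\tau)=1$. For $j\in\mathbb Z$, let $\ell_j=2^{\pm j}$, and let $t_j$ be the time on the chosen side at which $\lambda=\ell_j$. The sequence $t_j$ is increasing.

**Step 1. The renormalized flow.** Put $\beta_1=a$ for the upper sign and $\beta_1=a+\gamma_1$ for the lower sign. Let $\mathcal X$ be the closure of $C_c^\infty(\mathbb R^2)$ for the norm $|\cdot|'_{\beta_1}$ at time $t_0$.

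For $\varphi\in\mathcal X$, solve $\mathcal L_H\varepsilon=0$ with $\varepsilon(t_0)=\varphi$, and set $U\varphi=\varepsilon(\ell_1\,\cdot,t_1)$. By (4.2), $U$ is bounded. It maps $C_c^\infty$ to functions with finite norm for $\alpha=\frac12$ and every weight. Such functions belong to $\mathcal X$, so $U\mathcal X\subset\mathcal X$.

Scale invariance gives $U^j\varphi=\varepsilon(\ell_j\,\cdot,t_j)$. By (4.3),
$$\|U^j\varphi\|_{\mathcal X}\le C\ell_j^{\beta_1}\big(\|\varphi\|_{\mathcal X}+[\varphi]_j\big),\qquad[\varphi]_j=\sup_{t_0\le t\le t_j,\ |x|\le L\lambda}\varrho^{-\beta_1}|\varepsilon|,$$
with $C$ independent of $j$. By (4.2) and the Arzelà–Ascoli theorem, the unit ball of $\mathcal X$ is totally bounded for the seminorm $[\cdot]_j$. Its image under $U^j$ is therefore covered by finitely many sets of diameter at most $3C\ell_j^{\beta_1}$.

We now use Nussbaum's theorem [N]: if the image of the unit ball under $U^j$ has finite covers of diameter $d_j$, then the spectrum of $U$ in $\{|z|>\limsup d_j^{1/j}\}$ consists of isolated eigenvalues of finite algebraic multiplicity. Here this applies in $\{|z|>\ell_1^{\beta_1}\}$.

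For every $\beta\in(a,a+\gamma_1)$ and either sign, $\ell_1^\beta>\ell_1^{\beta_1}$. So we can choose $\beta$ such that $\mathcal V=\ell_1^{-\beta}U$ has no spectrum on the unit circle. Let $\Pi$ be the spectral projection of $\mathcal V$ for $\{|z|>1\}$. It has finite rank, and $\mathcal V^j(1-\Pi)$ and $\mathcal V^{-j}\Pi$ decay exponentially as $j\to+\infty$. By density, there is a finite dimensional space $Z\subset C_c^\infty$ that $\Pi$ maps isomorphically onto its range.

**Step 2. Duhamel's formula.** Let $\|f\|_{0,\beta-b}\le1$. For a solution of $\mathcal L_H\varepsilon=f$, set $\varphi_j=\ell_j^{-\beta}\varepsilon(\ell_j\,\cdot,t_j)$. Then
$$\varphi_{j+1}=\mathcal V\varphi_j+g_j,$$
where $g_j$ is the rescaled value at $t_{j+1}$ of the solution with source $f$ and zero data at $t_j$.

By (4.2) and scaling, $|g_j|_\beta\lesssim1$. Integrating the bound on the time derivative gives $|g_j(y)|\lesssim\langle y\rangle^{\beta-b}$. Interpolation between $C^0$ and $C^{9/2}$ on each rescaled ball then yields $|g_j|'_{\beta-b/18}\lesssim1$. Since $\beta-b/18<\beta_1$, cutting off and mollifying shows that $g_j\in\mathcal X$, with $\|g_j\|_{\mathcal X}\lesssim1$.

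**Step 3. A bounded solution.** Consider a finite interval $[t_J,t_{J'}]\subset I_\tau$. Take as initial value the element $\varphi_J\in Z$ with
$$\Pi\varphi_J=-\sum_{J\le i<J'}\mathcal V^{J-1-i}\Pi g_i.$$
Then, for $J\le j\le J'$,
$$\varphi_j=\mathcal V^{j-J}(1-\Pi)\varphi_J+\sum_{J\le i<j}\mathcal V^{j-1-i}(1-\Pi)g_i-\sum_{j\le i<J'}\mathcal V^{j-1-i}\Pi g_i.\tag{4.4}$$
Hence $\|\varphi_j\|_{\mathcal X}\lesssim1$. Applying (4.2) on each $[t_j,t_{j+1}]$ gives $|\varepsilon|\lesssim\varrho^\beta$ for $|x|\le L\lambda$. Since $Z$ is finite dimensional, $|\varphi_J|_\beta\lesssim1$. Thus (4.3) gives $\|\varepsilon\|_{4,\beta}\lesssim1$, uniformly in $J$ and $J'$.

For the lower sign, take $J=0$ and let $J'\to\infty$. For the upper sign, take $J'=0$ and let $J\to-\infty$. By (4.4), each $\varphi_j$ converges. So the solutions converge to a limit $\mathcal G_Hf$ that is linear in $f$ and obeys the same bound.

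For the lower sign, the initial value lies in $Z$. For the upper sign, fix $x\ne0$. Then $\varepsilon(x,t_J)=0$ for very negative $J$, and so $|\varepsilon(x,t)|\lesssim t|x|^{\beta-b}$ while $\lambda(t)\le|x|$. The limit therefore vanishes at $t=0$. ∎

### 4.3. Localization to the torus

Fix $\ell_*>0$ such that $2\ell_*$ is less than the injectivity radius of $\mathbb T^2$. Define
$$\bar h=\chi_{\ell_*}h_H+(1-\chi_{\lambda(t)})(k_0+tk_1),$$
$$k_0=h_0-\chi_{\ell_*}A|x|^a,\qquad k_1=\mathcal E(h_0)-\chi_{\ell_*}\mathcal E(A|x|^a).$$
Set $\mathrm{Err}=\partial_t\bar h-\mathcal E(\bar h)$ and $\mathcal L=\mathcal L[\bar h]$.

**Lemma 4.4** (Approximate solution). *For small $\tau$, we have $\bar h\simeq\varrho^a$, $\bar h\in S^a$ and $\bar h(\cdot,0)=h_0$. On $|x|\le\ell_*$, the coefficients of order $j$ of $\mathcal L-\mathcal L_H$ belong to $S^{j-b+\gamma}$. Moreover, $\|\mathrm{Err}\|_{0,\beta-b}\to0$ as $\tau\to0$.*

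*Proof.* By (4.1), $\bar h-\chi_{\ell_*}h_H\in S^{a+\gamma}$. This gives $\bar h\in S^a$, and $\bar h\simeq\varrho^a$ near $(0,0)$. Elsewhere, positivity follows from $\bar h(\cdot,0)=h_0$. The homogeneity of $\mathcal E$ gives the claim on $\mathcal L-\mathcal L_H$, and also $\mathrm{Err}\in S^{a+\gamma-b}$.

By the choice of $k_1$, $\mathrm{Err}$ vanishes at $t=0$ for $x\ne0$. Hence $|\nabla^j\mathrm{Err}|\lesssim|t|\varrho^{a+\gamma-2b-j}$, and
$$\|\mathrm{Err}\|_{0,\beta-b}\lesssim\sup_{0<\varrho\lesssim1}\varrho^{a+\gamma-\beta}\min(1,\tau\varrho^{-b})^{7/8}.$$
This tends to $0$ because $\beta<a+\gamma$. ∎

**Proposition 4.5** (Right inverse on the torus). *For small $\tau$, the operator $\mathcal L$ has a linear right inverse $\mathcal G$ on $\mathbb T^2\times I_\tau$, with $\|\mathcal Gf\|_{4,\beta}\le C\|f\|_{0,\beta-b}$ uniformly in $\tau$. For the upper sign, $\mathcal Gf$ vanishes at $t=0$.*

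*Proof.* Let $8\ell\le\ell_*$ and $\lambda(\tau)\ll\ell$. Set $\varepsilon_{\rm in}=\mathcal G_H(\chi_{2\ell}f)$. Let $\varepsilon_{\rm out}$ be the solution on the torus, with zero initial data, of
$$\big[(1-\chi_{\ell/2})\mathcal L+\chi_{\ell/2}(\partial_t+\Delta^2)\big]\varepsilon_{\rm out}=(1-\chi_{2\ell})f.$$
This equation is uniformly parabolic, with coefficients that are smooth up to $t=0$. So the $C^{9/2,9/8}$ norm of $\varepsilon_{\rm out}$ is at most $C_\ell\|f\|_{0,\beta-b}$.

The function $\varepsilon=\chi_{4\ell}\varepsilon_{\rm in}+(1-\chi_\ell)\varepsilon_{\rm out}$ satisfies
$$\mathcal L\varepsilon-f=(\mathcal L-\mathcal L_H)(\chi_{4\ell}\varepsilon_{\rm in})+[\mathcal L_H,\chi_{4\ell}]\varepsilon_{\rm in}-[\mathcal L,\chi_\ell]\varepsilon_{\rm out}.$$
The cutoffs are bounded in $\|\cdot\|_{4,0}$ uniformly in $\ell$. By Lemma 4.4, the first term has norm at most $C\ell^\gamma\|f\|_{0,\beta-b}$, with $C$ independent of $\ell$.

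The commutators have order three. They are supported on annuli where $\varepsilon_{\rm in}$ and $\varepsilon_{\rm out}$ vanish at the initial time. If $g$ is bounded in $C^{9/2,9/8}$ on such an annulus, then $g(t)-g(t')$ is $O(|t-t'|)$ in $C^{1/2}$ and $O(1)$ in $C^{9/2}$. By interpolation it is $O(|t-t'|^{1/4})$ in $C^{7/2}$. So the commutator terms have norm at most $C_\ell\tau^{1/8}\|f\|_{0,\beta-b}$.

Choose $\ell$ small and then $\tau$ small. The map $f\mapsto\mathcal L\varepsilon$ is then within $\frac12$ of the identity, and a Neumann series concludes the proof. ∎

### 4.4. The nonlinear problem

**Proposition 4.6** (Exact solutions). *For small $\tau$, (1.1) has a solution $h$ on $\mathbb T^2\times I_\tau$ such that*
$$h\simeq\varrho^a,\qquad\|h\|_{4,a}<\infty,\qquad h=h_H+O(\varrho^\beta)\ \text{ near }(0,0).\tag{4.5}$$
*For the upper sign, $h(\cdot,0)=h_0$. If in addition $H$ has $N$ distinct growing modes $\mu\ge1$, there is a family $h_\xi$ of such solutions, indexed by a ball of $\mathbb R^N$, that are pairwise distinct at time $\tau$.*

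*Proof.* **Step 1. The nonlinear term.** The function $h=\bar h+\varepsilon$ solves (1.1) if and only if
$$\mathcal L\varepsilon=-\mathrm{Err}+\mathcal Q(\varepsilon),\qquad\mathcal Q(\varepsilon)=\mathcal E(\bar h+\varepsilon)-\mathcal E(\bar h)-\mathcal E'(\bar h)\varepsilon.$$
On each rescaled cylinder, $\varrho^{-a}\bar h$ is bounded in $C^{9/2,9/8}$ and bounded below. Also, $\mathcal E$ is a smooth function of the derivatives of order at most four. On the torus, $\|\cdot\|_{4,a}\lesssim\|\cdot\|_{4,\beta}$. Hence, on the ball $\|\varepsilon\|_{4,\beta}\le\epsilon_0$ with $\epsilon_0$ small,
$$\|\mathcal Q(\varepsilon)-\mathcal Q(\varepsilon')\|_{0,\beta-b}\le C\epsilon_0\|\varepsilon-\varepsilon'\|_{4,\beta},\tag{4.6}$$
uniformly in $\tau$.

**Step 2. The growing modes.** For the upper sign, let $(\mu^{(i)},\psi_i)$, $1\le i\le N$, be the growing modes. Set
$$\tilde e_i=\lambda(\tau)^{\beta-a-\mu^{(i)}}\lambda^{a+\mu^{(i)}}\psi_i(x/\lambda),\qquad e_\xi=\chi_{\ell_*}\sum_i\xi_i\tilde e_i.$$
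Then $\mathcal L_H\tilde e_i=0$ and $\tilde e_i(\cdot,0)=0$. By (1.7), for $l\le2$ and $l+j\le5$,
$$\big|\partial_t^l\nabla^j\big(\lambda^{a+\mu}\psi(x/\lambda)\big)\big|\lesssim\lambda^\mu\varrho^{a-j-bl}.$$
Since $\mu^{(i)}\ge1>\beta-a$, this gives $\|\tilde e_i\|_{4,\beta}\lesssim1$ and $\|\tilde e_i\|_{4,a}\lesssim\lambda(\tau)^{\beta-a}$. Lemma 4.4 and $\beta<a+\gamma$ then give
$$\|e_\xi\|_{4,\beta}\lesssim|\xi|,\qquad\|\mathcal Le_\xi\|_{0,\beta-b}\lesssim\lambda(\tau)^{\beta-a}|\xi|.\tag{4.7}$$
For the lower sign, or if no modes are given, set $e_\xi=0$.

**Step 3. Fixed point.** We solve
$$\varepsilon=e_\xi+\mathcal G\big(-\mathrm{Err}-\mathcal Le_\xi+\mathcal Q(\varepsilon)\big).\tag{4.8}$$
Choose $\epsilon_0$ small, then $\tau$ small, and let $|\xi|\le\epsilon_0^2$. By Lemma 4.4, Proposition 4.5, (4.6) and (4.7), the right side of (4.8) is a contraction of the ball of radius $\epsilon_0$. Its fixed point $\varepsilon_\xi$ gives a solution that satisfies (4.5). For the upper sign, $\varepsilon_\xi(\cdot,0)=0$.

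**Step 4. The solutions are distinct.** Subtracting two copies of (4.8) gives $\|\varepsilon_\xi-\varepsilon_{\xi'}\|_{4,\beta}\lesssim|\xi-\xi'|$, and then
$$\|\varepsilon_\xi-\varepsilon_{\xi'}-e_{\xi-\xi'}\|_{4,\beta}\le C\big(\epsilon_0+\lambda(\tau)^{\beta-a}\big)|\xi-\xi'|.$$
The $\psi_i$ are eigenfunctions of one differential operator for distinct eigenvalues, and none vanishes identically on the unit disc. So they are linearly independent there. Thus
$$\sup_{|x|\le\lambda(\tau)}\lambda(\tau)^{-\beta}|e_{\xi-\xi'}(x,\tau)|\ge c|\xi-\xi'|,$$
with $c>0$ independent of $\tau$ and $\epsilon_0$. For small $\epsilon_0$ and $\tau$, it follows that $\varepsilon_\xi(\cdot,\tau)\ne\varepsilon_{\xi'}(\cdot,\tau)$ whenever $\xi\ne\xi'$. ∎

### 4.5. Conclusion

*Proof of Theorems 1.2 and 1.3.* **Step 1. Healing.** Let $\epsilon_N=c\kappa_{k_0}$, with $c$ and $k_0$ from Proposition 1.1. For a cusp with $|A-1|\le\epsilon_N$, that proposition gives a healing profile of amplitude $A$ with $N$ growing modes. Proposition 4.6 gives a family $h_\xi$ on $[0,\tau_+]$. These solutions are smooth away from $(0,0)$ by parabolic regularity.

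Smooth positive solutions are unique forward in time, since the difference of two of them solves a linear parabolic equation. Two members of the family differ at time $\tau_+$, so they differ at every time in $(0,\tau_+]$.

**Step 2. Reaching a cusp from smooth data.** By part 1 of Proposition 1.1, there is a rupture profile with $|A-1|\le\epsilon_N$. Apply Proposition 4.6 with the lower sign to this profile and to any cusp of amplitude $A$. We obtain a solution $h$ on $[-\tau,0)$. Set $\tau_-=\tau/2$ and $h_{\rm in}=h(\cdot,-\tau_-)$, which is smooth and positive.

By (4.5) and Lemma 4.1, $h(\cdot,0)$ is a cusp of amplitude $A$. Continue $h$ for $t>0$ by the family that Step 1 associates with this cusp. Near any $(x,0)$ with $x\ne0$, the two pieces are of class $C^{9/2,9/8}$ up to $t=0$ and have the same trace. Their time derivatives agree there by the equation. So the glued function is a classical solution near that point, and it is smooth there.

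**Step 3. Balance laws.** The set $\{\varrho\le\epsilon\}$ has space-time measure $O(\epsilon^{2+b})$. Hence $\varrho^{-\kappa}$ is integrable whenever $\kappa<2+b$. By (4.5),
$$|h^m\nabla p|\lesssim\varrho^{a+1-b},\qquad h^m|\nabla p|^2\lesssim\varrho^{2a-2-b},\qquad|h^{m+s-2}\nabla h\cdot\nabla p|\lesssim\varrho^{sa-b}.$$
The first quantity is in $L^2$, because $b\le4$. The second is in $L^1$. The third is in $L^1$ when $sa>-2$, that is, when $s>-(n+1)$.

Uniformly in time,
$$|\nabla h|^2+|V(h)|\lesssim1+|x|^{2a-2}+\big|\log|x|\big|,\qquad h^s\lesssim1+|x|^{sa}.$$
These bounds are integrable in space. By dominated convergence, the mass, the energy, these entropies, and the integral of $h$ against any test function are continuous at $t=0$. The weak formulation and the balance laws hold on each side of $t=0$, and their right sides are integrable in time. They therefore hold on the whole interval. ∎

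## Appendix A. Parabolic estimates

We use the following classical results [S]. Consider the operator $\mathcal P=\partial_s+c_4\Delta^2+\sum_{|j|\le3}c_j\partial^j$ on $B_{1/2}\times[s_0,0]$, where $-\frac1{2b}\le s_0<0$. Assume that its coefficients are bounded by $K$ in $C^{\alpha,\alpha/4}$ and that $c_4\ge1/K$. Then
$$\|\varepsilon\|_{C^{4+\alpha,1+\alpha/4}(B_{1/4}\times[s_0,0])}\le C(K,\alpha,b)\big(\|\mathcal P\varepsilon\|_{C^{\alpha,\alpha/4}}+\|\varepsilon\|_{L^\infty}+\|\varepsilon(s_0)\|_{C^{4+\alpha}}\big).\tag{A.1}$$
If $s_0=-\frac1{2b}$, the last term can be dropped, provided the left side is restricted to $s\ge-\frac1{4b}$. The analogous estimates hold at all higher orders. They also serve as regularity statements for solutions with bounded $\partial_s\varepsilon$ and $\nabla^4\varepsilon$. On a torus, the Cauchy problem for such an operator is uniquely solvable in $C^{4+\alpha,1+\alpha/4}$.

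*Proof of Lemma 4.1.* On each doubled cylinder, the rescaled function $\varrho^{-a}h_z$ solves (1.1), which has the form
$$\partial_sh+h^m\Delta^2h=\mathcal B(h,\nabla h,\nabla^2h,\nabla^3h)$$
with $\mathcal B$ smooth for $h>0$. The rescaled function is bounded above and below. Its spatial derivatives up to order four are bounded, and by the equation so is its time derivative.

By interpolation, $h^m$ and $\mathcal B$ are bounded in $C^{1/2,1/8}$. Estimate (A.1) and its higher order versions then bound all derivatives by induction.

For a healing profile, some cylinders reach $t=0$. There the rescaled trace of $A|x|^a$ is uniformly smooth. For a rupture profile, $h_H$ is defined for all $t<0$, so only interior estimates are needed. On the torus, we also use interior estimates, on cylinders shortened by a factor that depends on $\tau$. ∎

*Proof of Lemma 4.2.* By Lemma 4.1, $\mathcal L_H$ satisfies the hypotheses of (A.1) uniformly on all rescaled cylinders. Therefore, uniformly in $I$,
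$$\|\varepsilon\|_{4,\beta}\lesssim\|f\|_{0,\beta-b}+|\varphi|_\beta+\sup\varrho^{-\beta}|\varepsilon|.\tag{A.2}$$
We also have $|\partial_t\varepsilon|\le\varrho^{\beta-b}\|\varepsilon\|_{4,\beta}$.

**Step 1. Proof of (4.3).** Let $L\ge1$ and $|x|>L\lambda(t)$. Let $\bar t\in I$ be the smallest time such that $|x|\ge L\lambda$ on $[\bar t,t]$. On this interval $\varrho=|x|$, and $t-\bar t\le|x|^b/(bL^b)$. Hence
$$\varrho^{-\beta}|\varepsilon(x,t)|\le\varrho^{-\beta}|\varepsilon(x,\bar t)|+\frac1{bL^b}\|\varepsilon\|_{4,\beta}.$$
Either $\bar t=t'$ or $|x|=L\lambda(\bar t)$. Insert this in (A.2), and choose $L$ large enough to absorb the last term.

**Step 2. Proof of (4.2).** If $|I|\le\epsilon\min_I\lambda^b$ with $\epsilon$ small, integration in time gives
$$\sup\varrho^{-\beta}|\varepsilon|\lesssim|\varphi|_\beta+\epsilon\|\varepsilon\|_{4,\beta},$$
and the last term is absorbed in (A.2). Splitting $I$ into such intervals gives (4.2) and uniqueness.

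For existence, work on the torus $\mathbb R^2/(8\ell\mathbb Z)^2$ with $\ell$ large. Take the operator
$$\chi_\ell\mathcal L_H+(1-\chi_\ell)(\partial_t+\ell^{4-b}\Delta^2)$$
and the data $\chi_\ell f$ and $\chi_\ell\varphi$. This problem is solvable. Its rescaled coefficients are bounded and parabolic uniformly in $\ell$, so (4.2) holds uniformly in $\ell$. The Arzelà–Ascoli theorem gives a solution on $\mathbb R^2$ as $\ell\to\infty$. ∎
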